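\documentclass[number]{elsarticle}
\usepackage[english]{babel}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand\PG{\mathrm{PG}}
\newcommand\GF{\mathrm{GF}}
\newcommand\Tr{\mathrm{Tr}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\title{A converse to Mathon's theorem on maximal arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{frontmatter}

\begin{abstract}
Apart from its nucleus, a maximal arc of Mathon type is the set of rational points of a plane curve. We prove a converse. If a maximal arc of degree $d\geq 4$ in $\PG(2,q)$ differs in at most $q/4$ points from the set of rational points of a plane curve of degree $n$, and $q\geq c_0n^{13}$ for an absolute constant $c_0$, then the arc is of Mathon type. Nothing is assumed about the components or the singularities of the curve. In particular, the non-regular hyperovals that come from curves have no analogue in any higher degree.
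\end{abstract}
\end{frontmatter}

\section{Introduction}\label{intro}

A \emph{maximal arc of degree $d$}, or \emph{$d$-arc}, in $\PG(2,q)$ is a non-empty point set $\K$ that is met by every line in $0$ or $d$ points. We always assume $1<d<q$. A set with at most $d$ points on each line has at most $(q+1)(d-1)+1$ points, and the $d$-arcs are the sets attaining this bound. The degree of a maximal arc divides $q$, and $q$ is even by the theorem of Ball, Blokhuis and Mazzocca \cite{BBM}. So let $q=2^h$, and let $\Tr$ be the trace from $\GF(q)$ to $\GF(2)$.

The main source of maximal arcs is a construction of Mathon \cite{Mathon}, which contains the older one of Denniston \cite{Denniston}. For $\alpha,\beta,\lambda\in\GF(q)$ with $\Tr(\alpha\beta)=1$ and $\lambda\neq0$, consider the conic
\[
F_{\alpha,\beta,\lambda}:\ \alpha x^2+xy+\beta y^2+\lambda z^2=0,
\]
with nucleus $(0,0,1)$. A set of such conics is \emph{closed} if, together with any two distinct members $F_{\alpha,\beta,\lambda}$ and $F_{\alpha',\beta',\lambda'}$, it contains a conic $F_{\alpha'',\beta'',\lambda''}$ such that
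\begin{equation}\label{closed}
\lambda''=\lambda+\lambda',\qquad \alpha''\lambda''=\alpha\lambda+\alpha'\lambda',\qquad \beta''\lambda''=\beta\lambda+\beta'\lambda'.
\end{equation}

\begin{theorem}[\cite{Mathon}]\label{mathon}
The points on a closed set of $d-1$ conics, together with the common nucleus, form a maximal arc of degree $d$.
\end{theorem}

Arcs isomorphic to these are said to be of \emph{Mathon type}. De Clerck, De Winter and Maes \cite{DDM} gave a synthetic version of the construction, and used it to count the Mathon $8$-arcs in certain planes. Their description starts from conics on a common nucleus. It is natural to ask whether the conics are essential, or whether maximal arcs can also be built from other curves.

For $d=2$ they can. The translation hyperovals come from the curves $y=x^{2^i}$, the hyperovals of Segre and Payne from sextics, and the Subiaco hyperovals from curves of degree $10$. Our main result, Theorem \ref{main}, says that nothing of this kind happens for larger $d$. Write $\X(q)$ for the set of points of $\PG(2,q)$ on a curve $\X$. We will find an absolute constant $c_0$ for which the following holds.

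\begin{quote}
\emph{Let $\X$ be a plane curve of degree $n$ over $\GF(q)$, with $q\geq c_0n^{13}$. Every maximal arc of degree $d\geq4$ that differs from $\X(q)$ in at most $q/4$ points is of Mathon type.}
\end{quote}

The curve may be reducible and singular, and both $n$ and $d$ may grow with $q$. In particular, a fixed curve that yields maximal arcs of degree at least $4$ over infinitely many extension fields yields only Mathon arcs over the large ones.

\subsubsection*{Earlier results on maximal arcs and curves}
\begin{enumerate}
\item The closest work is that of Aguglia, Giuzzi and Korchm\'aros \cite{AGK}. For $q$ large compared with $d$, they proved that a curve containing a $d$-arc has degree at least $2d-1$. For $d=4$ they showed that equality forces the arc to be of Denniston type. Corollary \ref{mindeg} settles the case of equality for every $d\geq4$.
\item For hyperovals, Hernando and McGuire \cite{HM} proved the conjecture of Segre and Bartocci on the curves $y=x^k$; see also \cite{Zieve}. Caullery and Schmidt \cite{CS} extended this to all curves $y=f(x)$ with $f$ a polynomial of degree less than $\frac12q^{1/4}$.
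\end{enumerate}

Our tool is the Galois group of a generic line section of $\X$. Such groups were studied by Rathmann \cite{Rathmann} and Kadets \cite{Kadets}. The passage between rational points and fixed points in a coset of the group is taken from the theory of exceptional covers, as presented in \cite{GTZ}. Section \ref{sections} collects this material. The central observation, in Section \ref{subarcs}, is that normal subgroups of the group give maximal subarcs. This allows an induction on the degree, which starts in Section \ref{four} and is completed in Section \ref{general}. At one point we use the list of doubly transitive groups, so the proof depends on the classification of finite simple groups.

\section{Line sections of a curve}\label{sections}

From now on $q\geq c_0n^{13}$, where $c_0$ is a sufficiently large absolute constant. Constants implied by $O(\cdot)$ are absolute, and \emph{rational} means defined over $\GF(q)$.

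In this section $\X=\X_1\cup\dots\cup\X_r$ is a plane curve of degree at most $n$. The $\X_i$ are distinct, absolutely irreducible and defined over $\GF(q)$, and none of them is a line. For a rational point $P$, let $\mu_i(P)$ be the number of rational places of $\X_i$ centred at $P$, and put $\mu=\sum_i\mu_i$. Away from the singular points of $\X$, this is the characteristic function of $\X(q)$. If $f$ is a function on the points of $\PG(2,q)$ and $L$ is a line, then $f(L)$ denotes the sum of $f$ over $L$.

A line is \emph{transversal} if it meets $\X$ in $\deg\X$ distinct points over the algebraic closure. The other lines lie on a curve of degree less than $n^2$ in the dual plane. A \emph{nucleus} of $\X_i$ is a point on the tangents at all non-singular points of $\X_i$. Each $\X_i$ has at most one nucleus, and its projection from any other point is separable. We call a rational point of the plane \emph{ordinary} if it is neither a singular point of $\X$ nor a nucleus of some $\X_i$. All but $O(n^2)$ lines through an ordinary point are transversal.

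Let $a,b$ be indeterminates. Let $\Omega_i$ be the set of points of $\X_i$ on the generic line $y=ax+b$, so that $|\Omega_i|=\deg\X_i\geq2$, and put $\Omega=\bigcup_i\Omega_i$. Let $\Gamma$ be the Galois group of $\Omega$ over $\GF(q)(a,b)$, and let $G\trianglelefteq\Gamma$ be the Galois group over $\overline{\GF(q)}(a,b)$. The elements of $\Gamma$ that raise constants to the $q$th power form a coset $\Sigma$ of $G$. These data do not depend on the choice of coordinates.

For $g\in\Gamma$ let $\chi_i(g)$ be the number of fixed points of $g$ in $\Omega_i$, and put $\chi=\sum_i\chi_i$. A rational transversal line $L$ has a Frobenius element $g_L\in\Sigma$, unique up to conjugacy, and $\mu_i(L)=\chi_i(g_L)$. If we use only the lines through an ordinary point $P$, we obtain in the same way a subgroup of $G$ and a coset $\Sigma_P\subseteq\Sigma$ of this subgroup. If $P\in\X_i$, then $\Sigma_P$ fixes the element of $\Omega_i$ that corresponds to $P$. We write $\av{f}$ and $\av{f}_P$ for the averages of a function $f$ over $\Sigma$ and $\Sigma_P$.

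We will often use the following form of the orbit counting lemma \cite[Section 4]{GTZ}. If a permutation $g$ normalizes a permutation group $H$, then the average number of fixed points of the elements of $gH$ is the number of $H$-orbits that are stabilized by $g$. Applied to products of the sets $\Omega_i$, this shows that
\begin{equation}\label{integer}
\av{f}\text{ and }\av{f}_P\text{ are integers for every }f\in\mathbb{Z}[\chi_1,\dots,\chi_r].
\end{equation}
The $G$-orbits on $\Omega^s$ correspond to the absolutely irreducible components of the surface of all tuples $(L,P_1,\dots,P_s)$, with $L$ transversal and $P_j\in L\cap\X$. An orbit is stabilized by $\Sigma$ precisely when its component is defined over $\GF(q)$.

The next lemma is well known for one irreducible curve \cite{Kadets}.

\begin{lemma}\label{twotrans}
The group $G$ is $2$-transitive on each $\Omega_i$, and transitive on $\Omega_i\times\Omega_j$ for $i\neq j$. Hence $\av{\chi_i}=1$, $\av{\chi_i^2}=2$ and $\av{\chi_i\chi_j}=1$.
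\end{lemma}
\begin{proof}
Two distinct points determine a line. So, whether or not $i=j$, the triples $(L,P_1,P_2)$ with $P_1\in\X_i$, $P_2\in\X_j$ and $P_1\neq P_2$ form an open subset of the irreducible surface $\X_i\times\X_j$.
\end{proof}

\begin{lemma}\label{count}
Let $s\in\{1,2,3\}$ and let $P$ be an ordinary point. With sums taken over rational lines, we have
\begin{align*}
\sum_L\mu(L)^s&=q^2\av{\chi^s}+O(n^{2s}q^{3/2}+n^{13s/3}q),\\
\sum_{L\ni P}\mu(L)^s&=q\av{\chi^s}_P+O(n^{2s}q^{1/2}+n^{13s/3}).
\end{align*}
\end{lemma}
\begin{proof}
We use the estimate of Cafure and Matera \cite[Theorem 7.1]{CM}. If an absolutely irreducible affine variety over $\GF(q)$ has dimension $e>0$ and degree $D$, and $q>2(e+1)D^2$, then its number of rational points differs from $q^e$ by at most $(D-1)(D-2)q^{e-1/2}+5D^{13/3}q^{e-1}$.

Let $F=0$ be an affine equation of $\X$. The equations $F(x_j,ax_j+b)=0$, $j=1,\dots,s$, define a surface of degree at most $(2n)^s$ in the coordinates $a,b,x_1,\dots,x_s$. Its projection to the $(a,b)$-plane has finite fibres, so exactly $\av{\chi^s}$ of its absolutely irreducible components are defined over $\GF(q)$. Apply the estimate to each of these. A rational point on any other component also lies on a conjugate component, and by B\'ezout's inequality only $O(n^{2s}q)$ rational points lie on two components.

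Above a line $L$ the surface has $\mu(L)^s$ rational points, unless $L$ is vertical, is not transversal, or meets $\X$ at infinity. There are $O(n^2q)$ such lines, and each contributes at most $n^s$ to either count. This proves the first formula. For the second, take $P$ as origin, put $b=0$, and argue in the same way with curves instead of surfaces.
\end{proof}

For an individual line, transversal or not, there is an exact formula.

\begin{lemma}\label{fibre}
Let $L$ be a rational line through an ordinary point $P$. There is a non-empty subset $\Sigma_{P,L}$ of $\Sigma_P$ with the following property. For each $i$, the number $\mu_i(L)$ is the average of $\chi_i$ over $\Sigma_{P,L}$, except if $P\in\X_i$ and $L$ is the tangent at $P$. In that case $\mu_i(L)$ is one less than this average.
\end{lemma}
\begin{proof}
Project the non-singular models of the $\X_i$ from $P$, and take a common Galois closure of these covers. Choose a place of it above $L$, with inertia group $T$ and a Frobenius element $g$, and put $\Sigma_{P,L}=gT$. The rational places of $\X_i$ that are projected to $L$ correspond to the $T$-orbits in $\Omega_i$ that are stabilized by $g$, where the fixed point $P$ is left out if $P\in\X_i$; see \cite[Section 3]{GTZ}. By the orbit counting lemma their number is the average of $\chi_i$ over $gT$, diminished by one if $P\in\X_i$. A place centred at a point $Q\neq P$ is projected to the line $PQ$, while the place centred at $P$ is projected to the tangent at $P$. The lemma follows.
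\end{proof}

\section{Algebraic arcs and their subarcs}\label{subarcs}

We call a maximal arc $\K$ of degree $d$ \emph{algebraic} if there are a curve $\X=\X_1\cup\dots\cup\X_{d-1}$ as in Section \ref{sections} and a point $Z\in\K$ such that
\begin{enumerate}
\item[(A1)] $Z$ is a nucleus of every $\X_i$;
\item[(A2)] $\mu$ is the characteristic function of $\K\setminus\{Z\}$;
\item[(A3)] $\chi$ takes only the values $0$ and $d$ on $\Sigma$.
\end{enumerate}
We first show that the hypothesis of the main theorem leads to this exact situation.

\begin{lemma}\label{reduction}
Let $\K$ be a maximal arc of degree $d\geq4$, and let $\X$ be any plane curve of degree $n$ over $\GF(q)$. If $\K$ and $\X(q)$ differ in at most $q/4$ points, then $\K$ is algebraic.
\end{lemma}
\begin{proof}
We may take $\X$ reduced. From $|\X(q)|\leq n(q+1)$ we get $d\leq n+1$. A rational line has more than $q/4$ points outside $\K$, so it is not a component of $\X$. The absolutely irreducible components that are not defined over $\GF(q)$ carry at most $n^2$ rational points in total, and we discard them. What remains is a curve $\X=\X_1\cup\dots\cup\X_r$ as in Section \ref{sections}.

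Put $\delta=1_\K-\mu$. The squares of the multiplicities of the singular points of $\X$ add up to at most $2n^2$. Hence
\begin{equation}\label{support}
\sum_Q\delta(Q)^2\leq q/4+O(n^2).
\end{equation}
The Hasse--Weil bound gives $\sum_Q\delta(Q)=(d-1-r)(q+1)+O(n^2q^{1/2})$. As $\delta$ has integer values, (\ref{support}) forces $r=d-1$. Counting pairs of points on lines, we now find
\begin{equation}\label{variance}
\sum_L\delta(L)^2=q\sum_Q\delta(Q)^2+\Big(\sum_Q\delta(Q)\Big)^2\leq q^2/4+O(n^4q).
\end{equation}

Let $\K_0$ be the set of ordinary points in $\K\cap\X(q)$. Then $\delta$ vanishes on $\K_0$, and $|\K_0|\geq(d-5/4)q-O(n^2)$. For $P\in\K_0$, Lemma \ref{count} gives
\[
V(P):=\sum_{L\ni P}\delta(L)^2=\sum_{L\ni P}(\mu(L)-d)^2=q\av{(\chi-d)^2}_P+O(n^4q^{1/2}+n^9).
\]
Call $P\in\K_0$ \emph{good} if $V(P)<3q/4$. For a good point the integer $\av{(\chi-d)^2}_P$ must be zero, so $\chi=d$ on $\Sigma_P$. Lemma \ref{fibre} then shows that, for $L$ through a good point $P$,
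\begin{equation}\label{good}
\delta(L)=\begin{cases}1&\text{if $L$ is the tangent at $P$,}\\0&\text{otherwise.}\end{cases}
\end{equation}

By (\ref{variance}) we have $\sum_{P\in\K_0}V(P)\leq dq^2/4+O(n^5q)$. So at most $dq/3+O(n^5)$ points of $\K_0$ are not good, and at least $(2d/3-5/4)q-O(n^5)$ are good. Let $Q$ be a point with $\delta(Q)\neq0$. A line contains at most $d$ good points, and $d\geq4$. The number of lines through $Q$ that contain a good point is therefore at least
\[
\Big(\frac23-\frac5{16}\Big)q-O(n^5)>\frac q3.
\]
By (\ref{support}), one of these lines contains no other point of the support of $\delta$. Now (\ref{good}) yields $\delta(Q)=1$. On the other hand, summing (\ref{good}) over the lines through one good point gives $\sum_Q\delta(Q)=1$. So $\delta$ is the characteristic function of a single point $Z$, which proves (A2).

It follows that $V(P)=1$ for all $P\in\K_0$. Thus all these points are good, and by (\ref{good}) their tangents pass through $Z$. Each $\X_i$ contains more than $n^2$ of them. By B\'ezout's theorem the polar of $Z$ with respect to $\X_i$ vanishes identically, which is (A1).

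Finally, $\mu(L)=d-1$ for the $q+1$ lines through $Z$, and $\mu(L)\in\{0,d\}$ for all other lines. By Lemma \ref{count},
\[
(q+1)(d-1)=\sum_L\mu(L)(\mu(L)-d)^2=q^2\av{\chi(\chi-d)^2}+O(n^6q^{3/2}+n^{13}q).
\]
So the integer $\av{\chi(\chi-d)^2}$ is zero. It is the average of a non-negative function, and (A3) follows.
\end{proof}

In the rest of this section $\K$ is an algebraic arc of degree $d$. For $J\subseteq\{1,\dots,d-1\}$ put $\chi_J=\sum_{j\in J}\chi_j$ and $\mu_J=\sum_{j\in J}\mu_j$. Let $\K_J$ be the subset of $\K$ that consists of $Z$ and the support of $\mu_J$. We call $J$ \emph{admissible} if $\chi_J$ takes only the values $0$ and $|J|+1$ on $\Sigma$.

\begin{lemma}\label{subarc}
If $J$ is admissible and non-empty, then $\K_J$ is an algebraic maximal arc of degree $|J|+1$, with curve $\bigcup_{j\in J}\X_j$. In particular $|J|+1$ is a power of $2$.
\end{lemma}
\begin{proof}
Put $d'=|J|+1$. Take an ordinary point $P$ on some $\X_j$ with $j\in J$. Then $\chi_J=d'$ on $\Sigma_P$. By Lemma \ref{fibre}, $\mu_J(L)=d'$ for $q$ of the lines through $P$, and $\mu_J(L)=d'-1$ for the tangent. Hence $|\K_J|=(q+1)(d'-1)+1$.

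Now let $L$ be any rational line, and choose an ordinary point $Q\in L$ not on $\X$. As $\mu_J(L)$ is the average of $\chi_J$ over $\Sigma_{Q,L}$, we have $\mu_J(L)\leq d'$. If $Z\in L$, then $\mu(L)=d-1$. In that case $\chi$, and therefore $\chi_J$, vanishes somewhere on $\Sigma_{Q,L}$, so $\mu_J(L)\leq d'-1$. Thus no line contains more than $d'$ points of $\K_J$, and $\K_J$ is a maximal arc. Properties (A1)--(A3) are clear.
\end{proof}

\begin{lemma}\label{normal}
Let $N\leq G$ be a normal subgroup of $\Gamma$, and let $J$ be the set of all $j$ such that $N$ acts trivially on $\Omega_j$. Then $J$ is admissible, and $N$ is transitive on $\Omega_i$ for $i\notin J$.
\end{lemma}
\begin{proof}
A non-trivial normal subgroup of a $2$-transitive group is transitive. So for $i\notin J$ the average of $\chi_i$ over any coset $gN$ is $1$, while $\chi_J$ is constant on $gN$. If $g\in\Sigma$ and $\chi_J(g)>0$, then $\chi=d$ throughout $gN$ by (A3). Averaging gives $d=\chi_J(g)+(d-1-|J|)$, that is, $\chi_J(g)=|J|+1$.
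\end{proof}

Hamilton and Mathon \cite{HamMat} showed that every Mathon arc belongs to an infinite family. The same is true for algebraic arcs.

\begin{lemma}\label{extension}
For infinitely many $m$, the curve $\X$ and the point $Z$ define an algebraic arc of degree $d$ in $\PG(2,q^m)$, with the same $\Gamma$, $G$ and $\Sigma$.
\end{lemma}
\begin{proof}
Let $m$ be congruent to $1$ modulo $|\Gamma|$, and modulo the degree of every place centred at a singular point of $\X$. Passing to $\GF(q^m)$ does not change $\Gamma$, $G$ or $\Sigma$, and creates no rational places at singular points. So the rational places over $\GF(q^m)$ have distinct centres, all different from $Z$. As in the proof of Lemma \ref{subarc}, there are $(q^m+1)(d-1)$ centres, at most $d$ on any line.

Let $L$ be a line through $Z$ that contains a centre. If one of the centres on $L$ is non-singular, then $L$ is the tangent at that point, and $L$ contains $d-1$ centres by Lemma \ref{fibre}. Otherwise all centres on $L$ belong to $\K\setminus\{Z\}$, and again there are at most $d-1$. So the centres together with $Z$ form a maximal arc.
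\end{proof}

\section{Algebraic $4$-arcs}\label{four}

In degree $4$ we need some geometry in addition to the group. The first lemma holds for all $4$-arcs. Its proof uses a R\'edei polynomial and its derivatives, in the spirit of \cite{BB,BBM}.

\begin{lemma}\label{parallelogram}
Let $\K$ be a maximal arc of degree $4$ in $\PG(2,q)$, $q\geq8$. There is a line $v$ external to $\K$ such that, in the affine plane with $v$ at infinity, any four collinear points of $\K$ have sum zero.
\end{lemma}
\begin{proof}
Let $\xi=(\xi_1,\xi_2,\xi_3)$ be line coordinates, write $\xi^q=(\xi_1^q,\xi_2^q,\xi_3^q)$, and put
\[
R(\xi)=\prod_{P\in\K}P\cdot\xi,\qquad \eta=\xi\times\xi^q.
\]
Let $Q$ be a rational point. On the space $Q\cdot\xi=0$, which is stable under $\xi\mapsto\xi^q$, the form $R$ is zero if $Q\in\K$ and is a fourth power otherwise. So the coefficients of $t$ and $t^2$ in $R(\xi+t\xi^q)$ vanish on all rational lines of the dual plane. Their degrees are at most $5q+2<q^2+q+1$, hence
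\begin{equation}\label{redei}
R(\xi+t\xi^q)\equiv R(\xi)\pmod{t^3}.
\end{equation}

In particular $\xi^q\cdot\nabla R=0$. Also $\xi\cdot\nabla R=0$, since $R$ has even degree. The coordinates of $\eta$ have no common factor, so $\nabla R=H\eta$ for a form $H$ of degree $2q+2$. As $\partial_i^2=0$ and $\eta_i$ does not involve $\xi_i$, all partial derivatives of $H$ vanish. Thus $H=S^2$, with $S$ of degree $q+1$.

Differentiating (\ref{redei}) shows that $\nabla R$ is unchanged modulo $t^3$ by the substitution $\xi\mapsto\xi+t\xi^q$. This is also true for $\eta$, and therefore for $S^2$. Hence $\xi^q\cdot\nabla S=0$. The coordinates of $\nabla S$ have degree $q$, so $\nabla S=\xi^q\times v$ for a constant vector $v$ over $\GF(q)$. Euler's identity gives $S=\xi\cdot\nabla S=v\cdot\eta$, and we conclude that
\begin{equation}\label{gradient}
\nabla R=(v\cdot\eta)^2\,\eta.
\end{equation}

Let $\xi_0$ be a secant, meeting $\K$ in $P_1,\dots,P_4$. Put $f(\zeta)=\prod_iP_i\cdot\zeta$ and $W=\xi_0\times v$. Substitute $\xi=\xi_0+\zeta$ in (\ref{gradient}) and compare the terms of degree $3$ in $\zeta$. We find that $\nabla f$ is a constant multiple of $(W\cdot\zeta)^2(\zeta\times\xi_0)$. As $f$ is not a square, $W\neq0$. This holds for every secant, so $v$ is an external line, and $W$ is the point at infinity of $\xi_0$.

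Write $P_i=P_1+t_iW$, and put $s=P_1\cdot\zeta$ and $w=W\cdot\zeta$. Then $f=\prod_i(s+t_iw)$, and $\partial f/\partial s$ is divisible by $w^2$. So its coefficient of $s^2w$, which is $t_1+t_2+t_3+t_4$, is zero.
\end{proof}

A polynomial in $t$ is \emph{additive} if it involves only $t,t^2,t^4,\dots$, and \emph{affine} if it is the sum of an additive polynomial and a constant. A polynomial with simple roots is affine if and only if its roots form a coset of an additive group. We will use a theorem of Payne \cite{Payne}: if $\varphi$ is an additive permutation of $\GF(q)$ such that $x\mapsto\varphi(x)/x$ permutes the non-zero elements, then $\varphi(x)=\beta x^{2^i}$ for some $\beta$ and $i$.

\begin{lemma}\label{affine}
Let $F(x,y)\in\GF(q)[x,y]$ be absolutely irreducible of degree $m$, where $2\leq m<\sqrt q$. Suppose that the restriction of $F$ to the generic line is affine, that the origin is a nucleus of the curve $F=0$, and that the zeros of $F$ in $\GF(q)^2$ together with the origin form a hyperoval. Then $m=2$.
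\end{lemma}
\begin{proof}
By specialization, $F$ is affine on every line over the algebraic closure. The polynomials with this property form a vector space that is invariant under all maps $(x,y)\mapsto(sx,ty)$, so this space is spanned by monomials. If $x^iy^j$ is one of these, with $i,j>0$, then the lines $y=1$, $x=1$ and $y=x$ show that $i$, $j$ and $i+j$ are powers of $2$. Hence $i=j$, and
\[
F=A(xy)+B(x)+C(y)+F(0,0)
\]
with $A$, $B$ and $C$ additive.

The polar $xF_x+yF_y$ of the origin equals the linear part of $F$. It vanishes on the curve, so it is zero. As $F$ is not a square, $A$ has a non-zero linear term. We choose the axes such that the quadratic part of $F$ vanishes on neither of them. Then $x^2$ occurs in $B$ and $y^2$ occurs in $C$.

We claim that $(x,z)\mapsto A(z)+B(x)$ maps $\GF(q)^2$ onto $\GF(q)$. If not, there is a $\rho\neq0$ such that $\Tr(\rho A)$ and $\Tr(\rho B)$ vanish on $\GF(q)$. Then $\Tr(\rho C(y))$ is constant on the zeros of $F$. These zeros have more than $q/2$ different $y$-coordinates, so $\Tr(\rho C)$ vanishes on $\GF(q)$ as well. Now every additive polynomial can be written as $E(t)^2+E(t)+\alpha t$, and its trace vanishes on $\GF(q)$ only if $\alpha=0$. Hence $\rho F=E^2+E+\rho F(0,0)$ for some polynomial $E(x,y)$. This contradicts the absolute irreducibility of $F$, and the claim is proved.

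So the group $U=\{(x,z)\in\GF(q)^2:A(z)=B(x)\}$ has order $q$. For $w\neq0$ the line $y=w$ contains $0$ or $2$ zeros of $F$, so the additive map $x\mapsto A(wx)+B(x)$ is not bijective. Thus each of the $q-1$ lines $z=wx$, $w\neq0$, contains a non-zero element of $U$. It follows that each of them contains exactly one, and that the two axes contain none. So $U$ is the graph of a map $\varphi$ as in Payne's theorem, and
\[
A(\beta x^{2^i})=B(x)\quad\text{for all }x\in\GF(q),
\]
with $\beta\neq0$ and $0\leq i<h$. The linear term of $A$ shows that $x^{2^i}$ occurs in $B$, so $2\leq2^i\leq m$. Both sides then have degree less than $q$, and they are equal as polynomials. Since $x^2$ occurs in $B$, we get $i=1$.

In the same way $C(y)=A(\gamma y^2)$ for some $\gamma$. Therefore
\[
F=A(\beta x^2+xy+\gamma y^2)+F(0,0),
\]
which is absolutely irreducible only if $A$ has degree $1$.
\end{proof}

\begin{lemma}\label{degfour}
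Let $\K$ be an algebraic $4$-arc. Suppose that some normal subgroup $N\leq G$ of $\Gamma$ is transitive on $\Omega_1$ and on $\Omega_2$, and trivial on $\Omega_3$. Then $\X_1$, $\X_2$ and $\X_3$ are conics.
\end{lemma}
\begin{proof}
By Lemma \ref{extension} we may assume that $q$ is as large as we please compared with $n$. Choose affine coordinates with the line of Lemma \ref{parallelogram} at infinity and with $Z$ as origin. We identify the points of $\Omega$ with their $x$-coordinates. They are then elements of a field on which $\Gamma$ acts by automorphisms.

Suppose that $g\in\Sigma$ has four fixed points $x_1,\dots,x_4$. We claim that
\begin{equation}\label{sum}
x_1+x_2+x_3+x_4=0.
\end{equation}
The $G$-orbit of $(x_1,\dots,x_4)$ is stabilized by $\Sigma$. So it corresponds to an absolutely irreducible surface over $\GF(q)$, of degree at most $(2n)^4$ in the coordinates $a,b,x_1,\dots,x_4$. By the estimate quoted in the proof of Lemma \ref{count}, this surface has at least $q^2/2$ rational points above transversal lines. Each of them gives four collinear points of $\K$, and so satisfies (\ref{sum}). A hyperplane that does not contain the surface meets it in at most $(2n)^4q$ rational points. This proves the claim.

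Next we show that $\Omega_1$ and $\Omega_2$ are cosets of additive groups. Let $i\in\{1,2\}$. By Lemma \ref{normal}, $\chi_3$ takes the values $0$ and $2$ on $\Sigma$. The average of $\chi_i$ over a coset of $N$ is $1$, so there is a $g\in\Sigma$ with $\chi_3(g)=2$ and $\chi_i(g)>0$. Its fixed points are $x_1\in\Omega_i$, $x_2\in\Omega_j$ with $j\in\{1,2\}$, and $x_3,x_4\in\Omega_3$. By (\ref{sum}), $x_1+x_2$ is fixed by $N$. As $N$ is transitive on $\Omega_i$ and on $\Omega_j$, this implies
\[
\Omega_i+x_1+x_2=\Omega_j.
\]
By Lemma \ref{twotrans} the same equality holds for all distinct $x_1\in\Omega_i$ and $x_2\in\Omega_j$. Whether or not $i=j$, it follows that $\Omega_i$ is invariant under translation by the sum of any two of its elements. So $\Omega_i$ is a coset.

The fixed points of an element of $\Gamma$ in $\Omega_i$, if there are any, again form a coset. Hence $\chi_1$ and $\chi_2$ take their values on $\Sigma$ in $\{0,1,2,4\}$. Let $\pi_k$ be the proportion of $\Sigma$ on which $\chi_1=k$. Lemma \ref{twotrans} gives $\av{\chi_1(\chi_1-2)}=0$, so $\pi_1=8\pi_4$. If $\chi_1(g)=1$, then $\chi_3(g)=2$ because $\chi_2(g)\neq3$. So $\pi_1\leq1/2$, and
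\[
\av{\chi_1(2-\chi_1)\chi_3}=2\pi_1,\qquad \av{\chi_1(\chi_1-1)(\chi_1-2)}=24\pi_4=3\pi_1.
\]
Both numbers are integers by (\ref{integer}), hence $\pi_1=\pi_4=0$. Thus $\{1\}$ is admissible, and $\K_{\{1\}}$ is a hyperoval by Lemma \ref{subarc}.

Since $\Omega_1$ is a coset, the equation $F$ of $\X_1$ is affine on the generic line. The description of $F$ in the first two paragraphs of the proof of Lemma \ref{affine} uses only this fact and (A1). It shows that $(F_x,F_y)$ is a non-zero multiple of $(y,x)$, so that $\X_1$ has no affine singular point other than $Z$. Hence $\K_{\{1\}}$ consists of $Z$ and the zeros of $F$ in $\GF(q)^2$. By Lemma \ref{affine}, $\X_1$ is a conic. By symmetry so is $\X_2$.

Finally, apply Lemma \ref{normal} to the kernel of $G$ on $\Omega_1\cup\Omega_2$. An admissible set cannot have size $2$, so this kernel is also trivial on $\Omega_3$. Then $G$ is abelian, and its $2$-transitivity on $\Omega_3$ gives $|\Omega_3|=2$.
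\end{proof}

\section{Algebraic arcs of arbitrary degree}\label{general}

We need two facts on permutation groups, both of which can be found in \cite{Cameron}.
\begin{enumerate}
\item[(G1)] (Burnside) A minimal normal subgroup of a finite $2$-transitive group is either elementary abelian and regular, or non-abelian simple with trivial centralizer.
\item[(G2)] An almost simple group has at most three faithful $2$-transitive actions with pairwise distinct permutation characters. If it has three, then its socle is $A_6$ and the degrees are $6$, $6$ and $10$.
\end{enumerate}
The second fact is read off from the list in \cite[Table 7.4]{Cameron}. The only other socles with more than two actions are $\mathrm{PSL}(2,7)$, $\mathrm{PSL}(2,11)$, $A_7$ and $A_8$. Each of these has three actions, of which the two of equal degree have the same character.

\begin{lemma}\label{design}
Let $H\trianglelefteq G$ be $2$-transitive on $\Omega_i$ and on $\Omega_j$, where $i\neq j$. If $H$ is not transitive on $\Omega_i\times\Omega_j$, then $|\Omega_i|=|\Omega_j|=2$.
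\end{lemma}
\begin{proof}
Each of the two permutation characters of $H$ is the sum of the trivial character and one other irreducible character. Their inner product exceeds $1$, so they are equal. Hence $\Omega_i$ and $\Omega_j$ have the same size $m$, and $H$ has two orbits on $\Omega_i\times\Omega_j$. These orbits are interchanged by $G$, so they have equal size. Regard one of them as an incidence relation. It defines a symmetric $2$-$(m,m/2,\lambda)$ design, so
\[
\lambda(m-1)=\frac m2\Big(\frac m2-1\Big).
\]
As $m-1$ is coprime to both factors on the right, $m=2$.
\end{proof}

\begin{lemma}\label{conics}
If $\K$ is an algebraic arc of degree $d\geq4$, then every $\X_i$ is a conic.
\end{lemma}
\begin{proof}
We use induction on $d$. Let $N$ be a minimal normal subgroup of $\Gamma$ contained in $G$. Let $J$ be as in Lemma \ref{normal}, and put $d'=|J|+1$. Then $d'<d$, and $d'$ is a power of $2$ by Lemma \ref{subarc}. So there are $d-d'\geq d/2$ indices $i\notin J$. For each of them $N$ is faithful on $\Omega_i$, by minimality, and it is a minimal normal subgroup of the $2$-transitive group induced by $\Gamma$. If $(d,d')=(4,2)$, we are done by Lemma \ref{degfour}. We exclude this case from now on, and consider the two possibilities of (G1).

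\begin{enumerate}
\item[(1.)] Assume that $N$ is non-abelian simple. For every $i\notin J$, the kernel of $\Gamma$ on $\Omega_i$ is the centralizer of $N$. So the almost simple group $G/C_G(N)$ has $d-d'$ faithful $2$-transitive actions. Their characters are distinct by Lemma \ref{twotrans}. Now (G2) gives $d-d'\leq3$, hence $d=4$ and $d'=1$, and the three actions are those of $A_6$ or $S_6$ of degrees $6$, $6$ and $10$. As $\Gamma$ is faithful on $\Omega$, we have $A_6\leq G\leq\Gamma\leq S_6$. So $\Sigma$ contains the identity or a transposition. The identity fixes $22$ points. A transposition fixes four of the six letters and four of their ten partitions into two triples. Both contradict (A3).

\item[(2.)] Assume that $N$ is elementary abelian, and regular on $\Omega_i$ for all $i\notin J$. For $g\in\Sigma$ put $f(g)=|C_N(g)|$. On the coset $gN$, each $\chi_i$ with $i\notin J$ takes its values in $\{0,f(g)\}$ and has average $1$. So $\chi_i^2$ has average $f(g)$ there, and
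\begin{equation}\label{averagef}
\av{f}=\av{\chi_i^2}=2.
\end{equation}

Let $\Sigma_0$ be the set of all $g\in\Sigma$ with $\chi_J(g)=0$. Since $\av{\chi_J}=d'-1$, it makes up a proportion $1/d'$ of $\Sigma$. Let $g\in\Sigma_0$. The average of $\chi$ over $gN$ is $d-d'$, so $\chi$ vanishes on a proportion $d'/d$ of $gN$. On the other hand, conjugation by $N$ splits $gN$ into $f(g)$ classes of equal size, and $\chi$ is constant on each class. Therefore
\begin{equation}\label{divides}
d/d'\ \text{ divides }\ f(g)\quad\text{for all }g\in\Sigma_0.
\end{equation}
In particular $N$ is a $2$-group. From (\ref{averagef}) and (\ref{divides}) we obtain
\[
2\geq\frac1{d'}\cdot\frac d{d'}+1-\frac1{d'},
\]
that is, $d\leq d'(d'+1)$. This rules out $d'=1$, and for $d'=2$ it leaves only the excluded case $d=4$. Hence $d'\geq4$.

By Lemma \ref{subarc} and the induction hypothesis, $\X_j$ is a conic for all $j\in J$. Let $H$ be the kernel of $G$ on $\bigcup_{j\in J}\Omega_j$. Then $N\leq H$, and $G/H$ is a $2$-group. Let $i\notin J$ and $x\in\Omega_i$. The orbits of $H_x$ on $\Omega_i\setminus\{x\}$ are permuted transitively by the $2$-group $G_x/H_x$. So their number is a power of $2$ that divides the odd number $|N|-1$. It follows that $H$ is $2$-transitive on $\Omega_i$.

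Take $g\in\Sigma_0$, so that $\chi_J=0$ on $gH$. On this coset $\chi$ has average $d-d'$, and by (A3) the average of $\chi^2$ is $d(d-d')$. If $H$ were transitive on $\Omega_i\times\Omega_k$ for all distinct $i,k\notin J$, then the orbit counting lemma would give the value $(d-d')(d-d'+1)$ for the same average. This is impossible since $d'>1$. So Lemma \ref{design} applies to some pair, and $|N|=2$. Hence $\X_i$ is a conic for all $i\notin J$ as well.\qedhere
\end{enumerate}
\end{proof}

We can now prove the main result.

\begin{theorem}[Converse of Mathon's theorem]\label{main}
There is an absolute constant $c_0$ with the following property. Let $\X$ be a plane curve of degree $n$ over $\GF(q)$, with $q\geq c_0n^{13}$, and let $\K$ be a maximal arc of degree $d\geq4$ in $\PG(2,q)$. If $\K$ and $\X(q)$ differ in at most $q/4$ points, then $\K$ is of Mathon type.
\end{theorem}
\begin{proof}
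By Lemmas \ref{reduction} and \ref{conics}, the arc $\K$ is algebraic and consists of $d-1$ disjoint conics $\X_i$ and their common nucleus $Z$. Choose coordinates such that $Z=(0,0,1)$ and the line $z=0$ is external to $\K$. Then $\X_i=F_{\alpha_i,\beta_i,\lambda_i}$, with $\Tr(\alpha_i\beta_i)=1$ and $\lambda_i\neq0$. It remains to show that this set of conics is closed.

Let $i\neq j$. By Lemma \ref{twotrans}, $G$ induces a Klein four-group on $\Omega_i\cup\Omega_j$. The $G$-sets $\Omega_k$ are pairwise non-isomorphic, so the kernel of this action is trivial on at most three of them. By Lemmas \ref{normal} and \ref{subarc} it is trivial on exactly three, say $\Omega_i$, $\Omega_j$ and $\Omega_k$, and $\K_{\{i,j,k\}}$ is a $4$-arc.

The line $z=ux+vy$ meets $\X_l$ in two rational points if $\Tr((\alpha_l+\lambda_lu^2)(\beta_l+\lambda_lv^2))=0$, and in none otherwise. This condition is equivalent to
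\[
T_l(u,v):=\Tr(\beta_l\lambda_lu^2+\lambda_luv+\alpha_l\lambda_lv^2)=1.
\]
Every such line meets none or two of the three conics. Hence $T_i+T_j+T_k=0$ on $\GF(q)^2$. Putting $u=0$ and then $v=0$ gives the second and the third relation of (\ref{closed}). What remains is $\Tr((\lambda_i+\lambda_j+\lambda_k)uv)=0$, which gives the first.
\end{proof}

\section{Curves through a maximal arc}\label{curves}

A Mathon arc of degree $d$ lies on a curve of degree $2d-1$, formed by its conics and a line through the nucleus. By \cite{AGK} this degree is the smallest possible when $q$ is large. We can now say which arcs attain it.

\begin{corollary}\label{mindeg}
Let $\K$ be a maximal arc of degree $d\geq4$ that is contained in a curve of degree $n$, with $q\geq c_0n^{13}$. If at most $d-1$ of the absolutely irreducible components of this curve are non-linear, then $\K$ is of Mathon type. In particular, for $q\geq c_0(2d-1)^{13}$, a $d$-arc lies on a curve of degree $2d-1$ if and only if it is of Mathon type.
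\end{corollary}
\begin{proof}
Let $\X$ be the union of the non-linear components that are defined over $\GF(q)$. The other components contain at most $nd+n^2=O(n^2)$ points of $\K$. By the Hasse--Weil bound, $|\X(q)|\leq(d-1)(q+1)+O(n^2q^{1/2})$. So $\K$ and $\X(q)$ differ in $O(n^2q^{1/2})$ points, and Theorem \ref{main} applies.
\end{proof}

The second corollary deals with curves contained in the arc.

\begin{corollary}\label{union}
Let $\K$ be a maximal arc of degree $d\geq4$. Suppose that $\K$ is the union of at most $q/4$ points and of sets $\X_i(q)$, where the $\X_i$ are absolutely irreducible curves over $\GF(q)$ of degree at most $m$. If $q\geq c_0(dm)^{13}$, then $\K$ is of Mathon type.
\end{corollary}
\begin{proof}
By the theorems of Hasse--Weil and B\'ezout, $d$ distinct curves $\X_i$ would contain at least $dq-O(d^2m^2q^{1/2})>|\K|$ rational points. So there are at most $d-1$ of them, and Theorem \ref{main} applies to their union.
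\end{proof}

With $m=2$ this shows that, in a large plane, nothing is gained by allowing conics with different nuclei. With $m=10$ it shows that no new maximal arc of small degree can be assembled from Segre, Payne or Subiaco hyperovals.

\begin{remark}
{\rm The hypothesis $d\geq4$ in Theorem \ref{main} is necessary, as the hyperovals of Section \ref{intro} show. Some bound on $n$ in terms of $q$ is necessary too. Every point set is the set of rational points of some curve, and the arcs of Thas \cite{Thas} that come from Tits ovoids are not of Mathon type \cite{HamMat}. The exponent $13$ comes only from Lemma \ref{count}, and we do not expect it to be optimal. The theorem does not assert that every maximal arc of a given degree in a large plane comes from a curve of small degree. Nor does it cover an arc that lies on such a curve but misses more than $q/4$ of its rational points.}
\end{remark}

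\end{document}
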